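# Near-Optimal Streaming Bounds for Maximum and Minimum Satisfiability

Claude

*Autonomous unpublished manuscript*

## Abstract

A CNF formula on $n$ variables arrives as a stream of clauses of unrestricted length. After one pass we must output an assignment that approximately maximizes (Max-SAT) or minimizes (Min-SAT) the number of satisfied clauses. For Max-SAT we close the gap between the known space bounds:

- A $1-\epsilon$ approximation is possible in $\tilde O(\epsilon^{-2}n)$ space, even if clauses may be deleted. This is optimal up to polylogarithmic factors for $\epsilon=\omega(n^{-1/2})$. The previous bounds were $\tilde O(\epsilon^{-3}n)$ without deletions and $\tilde O(\epsilon^{-4}n)$ with them.

For Min-SAT, the space needed for a constant approximation was only known to lie between $\Omega(n)$ and $\tilde O(n^2)$. We show that truly subquadratic space is possible exactly when the approximation factor is polynomial in $n$:

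- Any $n^{o(1)}$ approximation requires $n^{2-o(1)}$ space. The same bound holds for sketching coverage functions and hypergraph cuts.
- For every $\beta\ge1$, an $\tilde O(\beta)$ approximation is possible in $\tilde O(n+n^2/\beta^2)$ space.

## 1 Introduction

In the *maximum satisfiability problem* we are given $m$ clauses, each a nonempty disjunction of literals over $n$ Boolean variables. The task is to find an assignment that satisfies as many clauses as possible. The problem is NP-hard, and a $0.7968$ approximation can be found in polynomial time [3].

The *minimum satisfiability problem* [14] asks for an assignment that satisfies as few clauses as possible. A set of clauses can be falsified simultaneously exactly when it contains no pair of complementary literals. Hence Min-SAT, even with weights, reduces to vertex cover [18] and has a polynomial-time 2-approximation [4].

**Streaming Algorithms.** We consider algorithms that read the clauses once, in adversarial order, and then output an assignment. In an *insertion-only* stream, clauses may repeat and count with multiplicity. In a *dynamic* stream, clauses are inserted and deleted, and those present at any time are distinct. Writing the output takes $n$ bits, while the formula may take $\Omega(mn)$ bits.

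We assume that an upper bound $\bar m$ on $m$ is known. Space is measured in bits, and $\tilde O(\cdot)$ hides polylogarithmic factors in $n$, $\bar m$ and $1/\epsilon$. High probability means $1-O(1/n)$. The workspace of an offline algorithm called in post-processing is not counted.

### 1.1 Related Work

**Maximum Satisfiability.** Much of the streaming literature estimates only the optimal value; see Chou, Golovnev and Velusamy [8]. The closest work to ours is by Vu [21], whose algorithms output an assignment. Vu samples $O(\epsilon^{-2}n)$ clauses uniformly and handles long clauses by randomly perturbing the assignment. This gives a $1-\epsilon$ approximation in $\tilde O(\epsilon^{-3}n)$ space, or $\tilde O(\epsilon^{-4}n)$ in dynamic streams. A recent Max-Cut lower bound of Liu, Nguyen, Singer and Woodruff [17] implies that $\Omega(\epsilon^{-2}n)$ space is necessary.

**Minimum Satisfiability.** Vu [21] gave a $1+\epsilon$ approximation in $\tilde O(\epsilon^{-2}n^2)$ space and proved an $\Omega(n)$ lower bound. In $\tilde O(n)$ space, the same paper achieves a $2\sqrt{fn}$ approximation when each variable occurs at most $f$ times. These results leave open whether near-linear space suffices for a constant approximation.

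**Sketches and Sparsifiers.** Chierichetti et al. [7], building on Liberty et al. [16], showed that $(1\pm\epsilon)$-approximate sketches of coverage functions take $\tilde\Theta(n^2)$ bits for small constant $\epsilon$. Their lower bound goes through additive error. It therefore gives no information once the error reaches half the universe. Kapralov et al. [13] used Ruzsa–Szemerédi graphs to prove lower bounds for $(1+\epsilon)$-approximate hypergraph cut sketches.

We will use two objects from the study of load balancing. The first is the *load-balancing sparsifier* of Konrad and Rosén [15], recently improved by Hoppenworth, Mahabadi and Tarnawski [12]. The second is the *matching contractor* of Assadi et al. [2].

### 1.2 Our Contributions

Our results are summarized in Figure 1.

**Max-SAT.** We give an $\tilde O(\epsilon^{-2}n)$-space algorithm for both stream models. It turns any offline $\rho$ approximation into a streaming $\rho-\epsilon$ approximation. Exhaustive search gives $1-\epsilon$, and [3] gives $0.7968-\epsilon$ in polynomial time.

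**Min-SAT.** We show that a constant approximation needs $n^{2-O(1/\log\log n)}$ space, so the exponent in Vu's bound is optimal. More generally, for every $\eta>0$ there is a $\delta>0$ such that an $n^\delta$ approximation needs $n^{2-\eta}$ space. Conversely, for $\bar m=\mathrm{poly}(n)$, an $n^\delta$ approximation is possible in $\tilde O(n+n^{2-2\delta})$ space.

We do not determine the exact exponent for fixed $\delta>0$. Our streaming lower bounds apply to algorithms that output an assignment.

| Theorem | Problem | Bound | Space | Approximation |
|---|---|---|---|---|
| 6 | Max-SAT | U | $\tilde O(\epsilon^{-2}n)$ | $1-\epsilon$ |
| 12 (via [17]) | Max-SAT | L | $\Omega(\epsilon^{-2}n)$ | $1-\epsilon$ |
| 11 | Min-SAT | U | $\tilde O(n+n^2/\beta^2)$ | $\tilde O(\beta)$ |
| 11 (via [12]) | Min-SAT | U | $\tilde O(n)$ | $\tilde O(n^{1/3})$ |
| 14 | Min-SAT | L | $n^{2-O(1/\log r)}$ | $n^{1/r}$ |

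*Figure 1: Single-pass bounds. U: upper bound, L: lower bound.*

**Our techniques.** Both algorithms view a literal as the set of clauses it satisfies, and subsample this universe of clauses. From the coverage algorithms of McGregor and Vu [19] we use subsampling with limited independence, a union bound over all solutions, and parallel guesses of the sampling rate.

For Max-SAT, we sample each clause at a rate inversely proportional to its length. Such a sample can be inaccurate on an assignment that leaves many long clauses unsatisfied. However, that assignment can be improved by flipping one variable, so we never need to evaluate it accurately.

For Min-SAT, we show that coverage is witnessed by a large matching at some sampling rate. A load-balancing sparsifier of each sample then certifies a fraction of that coverage.

The Min-SAT lower bound encodes random bits in the edges of a matching contractor. The contractors constructed in [2] are too sparse for a nearly quadratic bound, so we give a self-contained construction. It uses lattice vectors of equal norm, an idea of Behrend [6], and is related to the Ruzsa–Szemerédi constructions in [1, 10, 11].

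## 2 Algorithms for Maximum Satisfiability

In this section we prove the $\tilde O(\epsilon^{-2}n)$ bound. We first describe the sample and analyze it, and then explain how to collect it in a stream.

**Notation.** We discard clauses that contain complementary literals. Every assignment satisfies them, so restoring them only improves the ratio. Each remaining clause $C$ has $|C|\le n$ literals on distinct variables. A random assignment shows that $\mathrm{OPT}\ge m/2$. We assume $n\ge2$ and $\epsilon\le1/4$.

We need two standard tools.

**Theorem 1** (cf. Schmidt et al. [20]). *There is an absolute constant $c$ with the following property. Let $k\geq 2$ be even, and let $X$ be a sum of $k$-wise independent variables $X_i\in[0,b]$ with $\sum_i \mathrm E[X_i^2]\le V$. Then*
$$\Pr\big[\,|X-\mathrm E X|>c(\sqrt{kV}+kb)\,\big]\le e^{-k}.$$

Indeed, the $k$th central moment is the same as under full independence, where Bernstein's inequality bounds its $k$th root by $O(\sqrt{kV}+kb)$. Markov's inequality then gives the statement.

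**Theorem 2** (BCH syndromes; Dodis et al. [9]). *There is a deterministic $\mathbb F_2$-linear sketch of size $O(sB)$ for sets of $B$-bit strings. It supports insertions and deletions. If the final set has at most $s$ strings, it can be recovered in $\mathrm{poly}(s,B)$ time.*

### 2.1 $(1-\epsilon)$ approximation from a sample of $\tilde O(\epsilon^{-2}n)$ literals

**Approach.** We first shorten every clause to $\tilde O(1/\epsilon)$ literals. We then sample so that each clause contributes roughly equally to the expected size of the sample. The variance at an assignment is governed by the total length of its unsatisfied clauses. Local search keeps this length at $O(m)$.

**Technical Details.** Let $\tau=\lceil\epsilon^{-1}\ln(1/\epsilon)\rceil\ge1/\epsilon$. We *shorten* a clause with more than $\tau$ literals by keeping the $\tau$ literals with the smallest variable indices. The following lemma uses the perturbation argument of [21].

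**Lemma 3.** *The shortened formula has optimum at least $(1-\epsilon)\mathrm{OPT}$. Every assignment satisfies at least as many original clauses as shortened clauses.*

*Proof.* The second claim is immediate. For the first, take an optimal assignment and flip each variable independently with probability $\epsilon$. A clause that was shortened is now unsatisfied with probability at most $(1-\epsilon)^\tau\le\epsilon$. Any other clause that was satisfied stays satisfied with probability at least $1-\epsilon$. ∎

From now on all clauses are shortened. Let $K$ be a sufficiently large constant, and define:

- $\lambda$, the least power of two that is at least $K\tau^2n\lceil\ln n\rceil$;
- $M$, the least power of two that is at least $m$;
- $\omega(C)$, the least power of two that is at least $|C|$.

We sample the clauses $4n$-wise independently, clause $C$ with probability
$$p_C=\min\Big\{1,\frac{\lambda}{M\,\omega(C)}\Big\},$$
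and give a sampled clause weight $1/p_C$. Note that
$$p_C<1\quad\Longrightarrow\quad 1/p_C\le 4m|C|/\lambda. \tag{1}$$

For an assignment $x$, let $u(x)$ be the number of clauses it leaves unsatisfied, and let $w(x)$ be their total length. Let $\hat u(x)$ and $\hat w(x)$ be the same sums over the sample, with each term multiplied by its weight. Let $\hat m$ be the total weight of the sample. These are unbiased estimates of $u(x)$, $w(x)$ and $m$.

Post-processing has two steps:

1. Run an offline $\rho$ approximation on the weighted sample to obtain $x$.
2. While $\hat w(x)>2\hat m$, flip the variable that most increases the satisfied weight of the sample.

**Lemma 4.** *An optimal assignment $x^*$ of the shortened formula has $w(x^*)\le m$. Step 2 makes at most $n$ flips, each of which increases the satisfied weight.*

*Proof.* Consider the $n$ single-variable flips of an assignment $x$. An unsatisfied clause $C$ becomes satisfied under $|C|$ of them. A satisfied clause becomes unsatisfied under at most one. So the gains of the $n$ flips sum to at least $w(x)-m$. At $x^*$ no gain is positive, which proves the first claim.

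On the sample, the gains sum to at least $\hat w(x)-\hat m$. Each flip in Step 2 therefore gains more than $\hat m/n$, and the total gain cannot exceed $\hat m$. ∎

**Lemma 5.** *With high probability, $\hat m\le(1+\epsilon)m$, and every assignment $x$ satisfies*
$$|\hat u(x)-u(x)|\le\epsilon\,(m+w(x))\qquad\text{and}\qquad w(x)\le2\hat w(x)+m.$$

*Proof.* Clauses with $p_C=1$ contribute no error. We apply Theorem 1 to the others, using (1).

Fix $x$ and write $w=w(x)$. For $\hat u(x)$, take $k=4n$, $b=4m\tau/\lambda$ and $V=4mw/\lambda$. Except with probability $e^{-4n}$, the error is at most
$$c\Big(\frac{4\sqrt{mw}}{\tau\sqrt K}+\frac{16m}{K\tau}\Big)\le\epsilon(m+w).$$

For $\hat w(x)$, each term is at most $4m\tau^2/\lambda\le b:=4m/(Kn)$, so we may take $V=bw$. Except with probability $e^{-4n}$, the error is at most
$$c\Big(4\sqrt{mw/K}+\frac{16m}{K}\Big)\le\frac{m+w}{2}.$$
This rearranges to $w\le2\hat w(x)+m$. A union bound covers all $2^n$ assignments.

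For $\hat m$, take $k=2\lceil\ln n\rceil$, $b=4m\tau/\lambda$ and $V=4m^2n/\lambda$. Except with probability $n^{-2}$, the error is $O(m/(\tau\sqrt K))$, which is at most $\epsilon m$. ∎

Let $\hat x$ be the output, and assume the events of Lemma 5. Since $w(x^*)\le m$, we have $\hat u(x^*)\le u(x^*)+2\epsilon m$. After Step 2 we have $\hat w(\hat x)\le2\hat m\le4m$. Hence $w(\hat x)\le9m$, and so $u(\hat x)\le\hat u(\hat x)+10\epsilon m$.

Step 2 preserves the guarantee $\hat m-\hat u(\hat x)\ge\rho(\hat m-\hat u(x^*))$ of Step 1. Therefore
$$u(\hat x)\le(1-\rho)\hat m+\rho\,\hat u(x^*)+10\epsilon m\le(1-\rho)m+\rho\,u(x^*)+12\epsilon m.$$
By Lemma 3 and $m\le2\,\mathrm{OPT}$, the number of original clauses satisfied by $\hat x$ is at least
$$\rho\,(m-u(x^*))-12\epsilon m\ \ge\ (\rho-25\epsilon)\,\mathrm{OPT}. \tag{2}$$

### 2.2 Collecting the Sample via Guessing and Sparse Recovery

Each clause receives an identifier. In an insertion-only stream this is its position. In a dynamic stream it is a pairwise independent hash of the unshortened clause into $[n\bar m^2]$, so the final clauses have distinct identifiers with high probability. Sampling decisions come from a $4n$-wise independent hash of the identifier. Both hash functions take $\tilde O(n)$ bits.

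We do not know $M$ in advance, so we try all $O(\log\bar m)$ values in parallel. For each value of $M$ and each power of two $\omega\le2\tau$, we keep a sketch from Theorem 2 with capacity $s=2\lambda/\omega$. It receives the sampled clauses with $\omega(C)=\omega$, together with their identifiers. These strings have $\tilde O(\omega)$ bits, so each sketch has size $\tilde O(\lambda)=\tilde O(\epsilon^{-2}n)$. By linearity, deleted clauses leave no trace. A counter for $m$ identifies the correct $M$ at the end.

For this $M$, the expected number of sampled clauses in class $\omega$ is at most $\lambda/\omega$, and $\lambda/\omega\ge Kn/2$. Apply Theorem 1 with $k=4n$, $b=1$ and $V=\lambda/\omega$. It shows that the capacity is exceeded with probability at most $e^{-4n}$. Only $O(\log n)$ classes are nonempty, so the whole sample is recovered with high probability.

Rescaling $\epsilon$ in (2) gives the following.

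**Theorem 6.** *Given an offline $\rho$ approximation for weighted Max-SAT, there is a single-pass, $\tilde O(\epsilon^{-2}n)$-space algorithm that outputs a $\rho-\epsilon$ approximation with high probability, in both insertion-only and dynamic streams. Apart from one call to the offline algorithm, it runs in polynomial time. In particular, exhaustive search yields a $1-\epsilon$ approximation.*

## 3 Algorithms for Minimum Satisfiability

In this section the stream is insertion-only.

**Notation.** Let $G$ be the bipartite incidence graph, with the $\nu=2n$ literals on the left and the clauses on the right. Write $N_H(S)$ for the neighborhood of $S$ in a subgraph $H$. If $L_x$ is the set of literals made true by $x$, then $\mathrm{cost}(x)=|N_G(L_x)|$. A set of left vertices is *matchable* if some matching covers it.

**Definition 7** ([2, 15]). *A subgraph $H$ of a bipartite graph $F$ is a $\beta$-sparsifier if $|N_H(X)|\ge|X|/\beta$ for every set $X$ of left vertices that is matchable in $F$.*

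This is equivalent to the usual definition of a load-balancing sparsifier [2]. The next lemma gives the trade-off of Konrad and Rosén [15] in the form we need.

**Lemma 8.** *For every integer $\beta\ge1$, a $2\beta$-sparsifier with $O(\nu+\nu^2/\beta^2)$ edges can be built in one pass, storing only these edges, when the right vertices arrive one at a time.*

*Proof.* Keep the first $d=\lceil\nu/\beta^2\rceil$ edges of each left vertex. In addition, each arriving right vertex marks as many unmarked neighbors as it can, up to $\beta$, and we keep the edges to them.

Let $X$ be matchable and $s=|X|$. Suppose first that $s\le2\nu/\beta$. Either all edges of $X$ were kept, or some vertex of $X$ kept at least $d\ge s/(2\beta)$ edges. In both cases $|N_H(X)|\ge s/(2\beta)$.

Now suppose $s>2\nu/\beta$, and fix a matching covering $X$. If a vertex of $X$ is never marked, its partner marked $\beta$ other vertices. At most $\nu/\beta$ right vertices can do so. Hence at least $s/2$ vertices of $X$ are marked, and they were marked by at least $s/(2\beta)$ distinct right vertices. ∎

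**Approach.** We sparsify a sample of the clauses at every geometric rate, and combine the results into a small weighted formula. We need this formula not to underestimate the cost of *any* assignment by much. An upper bound is needed only for one optimal assignment, and it follows from Markov's inequality.

**Technical Details.** Let $J=\lceil\log_2\bar m\rceil$. The basic algorithm is as follows.

1. For $j=0,\dots,J$, let $G_j$ contain each clause independently with probability $2^{-j}$. Maintain a $\beta$-sparsifier $H_j$ of $G_j$.
2. Define $\hat c(x)=\sum_j2^j|N_{H_j}(L_x)|$. This is the cost of $x$ in a weighted Min-SAT instance made of the stored sub-clauses.
3. Post-processing: return a 2-approximate minimizer $\hat x$ of $\hat c$.

Put $\Lambda=10\ln\nu$ and $h=\sum_{i\le\nu}1/i$.

**Lemma 9.** *With probability at least $1-2\nu^{-3}$, every set $S$ of literals has a subset $X$ that is matchable in some $G_j$ and satisfies $2^j|X|\ge|N_G(S)|/(4\Lambda h)$.*

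*Proof.* Consider a sequence $\ell_1,\dots,\ell_s$ of distinct literals for which the disjoint sets
$$Q_i=N_G(\ell_i)\setminus N_G(\{\ell_1,\dots,\ell_{i-1}\})$$
are all nonempty. Let $a=\min_i|Q_i|$, and let $j$ be the largest integer with $2^j\le\max\{1,a/\Lambda\}$. Then $0\le j\le J$ and $2^j\ge a/(2\Lambda)$.

If $j=0$, then $G_j$ meets every $Q_i$. Otherwise it misses each $Q_i$ independently with probability at most $e^{-\Lambda}$. Call the sequence *bad* if more than $s/2$ of these sets are missed. This has probability at most $2^se^{-\Lambda s/2}\le\nu^{-4s}$. There are at most $\nu^s$ sequences of length $s$. So with probability at least $1-2\nu^{-3}$, no sequence is bad.

Assume this, and fix $S$ with $N_G(S)\ne\emptyset$. Order $S$ greedily by the number of newly covered clauses. These numbers $a_1\ge a_2\ge\cdots$ sum to $|N_G(S)|$, so some $s$ has $sa_s\ge|N_G(S)|/h$. Take the first $s$ literals, their level $j$, and the set $X$ of those whose $Q_i$ meets $G_j$. The $Q_i$ are disjoint, so $X$ is matchable in $G_j$. Moreover,
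$$2^j|X|\ge\frac{a_s}{2\Lambda}\cdot\frac s2\ge\frac{|N_G(S)|}{4\Lambda h}.\qquad∎$$

**Lemma 10.** *If the event of Lemma 9 holds, then $\mathrm{cost}(x)\le4\Lambda h\beta\,\hat c(x)$ for all $x$. Also, $\hat c(\hat x)\le8(J+1)\mathrm{OPT}$ with probability at least $3/4$.*

*Proof.* Apply Lemma 9 to $S=L_x$. The resulting $X$ and $j$ satisfy $\hat c(x)\ge2^j|N_{H_j}(X)|\ge2^j|X|/\beta$, which proves the first claim.

For an optimal $x^*$, the inclusions $H_j\subseteq G_j$ give $\mathrm E[\hat c(x^*)]\le(J+1)\mathrm{OPT}$. The second claim follows from Markov's inequality and $\hat c(\hat x)\le2\hat c(x^*)$. ∎

We run $\lceil\log_2n\rceil$ independent copies and return the assignment with the smallest reported value $\hat c(\hat x)$. With high probability, the first claim of Lemma 10 holds in every copy and the second holds in at least one. The output then has cost $O(\beta\log^2n\,\log(2\bar m))\cdot\mathrm{OPT}$.

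The sparsifiers can be built using Lemma 8. Alternatively, Hoppenworth et al. [12] compute an $\tilde O(\nu^{1/3})$-sparsifier of a graph with $\nu$ left vertices in one pass and $\tilde O(\nu)$ space. These two choices give the following.

**Theorem 11.** *For every $\beta\ge1$, there is a single-pass, $\tilde O(n+n^2/\beta^2)$-space algorithm that outputs an $\tilde O(\beta)$ approximation of Min-SAT with high probability. There is also a single-pass, $\tilde O(n)$-space algorithm that outputs an $\tilde O(n^{1/3})$ approximation with high probability.*

## 4 Lower Bounds

All bounds in this section hold for insertion-only streams and allow unlimited computation time.

We begin with Max-SAT. Liu et al. [17, Theorem 1.1] prove that, for $\epsilon$ between $\omega(n^{-1/2})$ and a small constant, outputting a $1-\epsilon$ approximate maximum cut in one pass with probability $0.51$ requires $\Omega(\epsilon^{-2}n\log(\epsilon^2n))$ bits. The standard reduction transfers this bound and shows that Theorem 6 is tight.

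**Theorem 12.** *For $\epsilon$ between $\omega(n^{-1/2})$ and a small constant, any single-pass algorithm that outputs a $1-\epsilon$ approximation of Max-SAT with probability at least $2/3$ requires $\Omega(\epsilon^{-2}n)$ space.*

*Proof.* Replace each edge $\{i,j\}$ of a graph by the clauses $x_i\vee x_j$ and $\bar x_i\vee\bar x_j$. An assignment satisfies $|E|$ clauses plus the size of its cut. Since $|E|$ is at most twice the maximum cut, a $1-\epsilon$ approximate assignment gives a $1-3\epsilon$ approximate cut. ∎

We now turn to Min-SAT.

**Approach.** We build a dense bipartite graph between variables and clauses that splits into large matchings. For each matching, all other edges at its variables lead to a very small set of clauses. Alice encodes a random subgraph as a formula. Bob picks one matching and penalizes each of its variables for being false. A good assignment must then reveal much about which edges of that matching Alice kept. She does not know Bob's choice, so her message must be informative about every matching.

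The following graph is a matching contractor in the sense of [2].

**Lemma 13.** *For positive integers $q$ and $D$, let $L=\{-2q,\dots,2q\}^D$, $R=\{-q,\dots,q\}^D$ and $\theta=e^{-D/(32q^4)}$. There is a bipartite graph with sides $L$ and $R$ whose edges are partitioned into matchings $M_a$, $a\in A$, together with sets $T_a\subseteq R$, such that:*

1. *$|A|\ge|R|/\big((q^2D+1)\,5^D\big)$.*
2. *$|M_a|\ge(1-2\theta)|R|$ and $|T_a|\le\theta|R|$.*
3. *If an edge outside $M_a$ has its left endpoint covered by $M_a$, then its right endpoint lies in $T_a$.*

*Proof.* At least $|R|/(q^2D+1)$ points of $R$ have the same Euclidean norm. The number of integer vectors $v$ with $\|v\|^2\le D$ is at most
$$\sum_{v\in\mathbb Z^D}e^{D-\|v\|^2}=\Big(e\sum_{t\in\mathbb Z}e^{-t^2}\Big)^D\le5^D.$$
So we can greedily choose a set $A\subseteq R$ of the size claimed in (1), whose points have equal norms and pairwise squared distances greater than $D$. For distinct $a,a'\in A$,
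$$\langle a,a-a'\rangle=\tfrac12\|a-a'\|^2>D/2. \tag{3}$$

Define
$$M_a=\{(z-a,z):z\in R,\ |\langle z,a\rangle|\le D/4\},\qquad T_a=\{z\in R:\langle z,a\rangle<-D/4\}.$$
Each $M_a$ is a matching between $L$ and $R$. An edge determines $a$, so the matchings are disjoint.

For uniform $z\in R$, the inner product $\langle z,a\rangle$ is a sum of $D$ independent mean-zero terms in $[-q^2,q^2]$. By Hoeffding's inequality, each tail beyond $D/4$ has probability at most $\theta$. This proves property 2.

Finally, suppose $(y,z)\in M_a$ and $(y,z')\in M_{a'}$ with $a'\ne a$. Then $z'=z-a+a'$, and by (3),
$$\langle z',a\rangle=\langle z,a\rangle-\langle a,a-a'\rangle<D/4-D/2=-D/4.$$
Hence $z'\in T_a$. ∎

**Theorem 14.** *There are absolute constants $r_0$ and $c_0$ with the following property. Let $\alpha\ge2$, and suppose $r=\log_\alpha n\ge r_0$. Then any single-pass algorithm that outputs an $\alpha$ approximation of Min-SAT with probability at least $2/3$ requires $n^{2-c_0/\log r}$ space. This holds even for formulas with $O(\alpha n)$ distinct clauses.*

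*Proof.* Let $W=\lceil100\alpha\rceil$ and $q=\lfloor r^{1/5}\rfloor$. Let $D$ be the largest integer with $(4q+1)^D\le n/2$. We have $r_0\le r\le\log_2n$. So for large $r_0$ we get $D\ge\ln n/(2\ln(4q+1))$, and
$$\frac{D}{32q^4}\ge\frac{q\ln\alpha}{64\ln(4q+1)}\ge17\ln\alpha\ge\ln(2W^2).$$
Thus Lemma 13 applies with $\theta\le1/(2W^2)$. Also $|R|\ge3^D\ge1200W$.

*The instance.* There is one variable for each $y\in L$. We also use $\lceil\log_2(W|R|+1)\rceil\le n/2$ *tag* variables.

Alice keeps each edge of the graph independently with probability $1/W$. For each $z\in R$, she inserts $W$ clauses, each containing positively all variables joined to $z$ by a kept edge. She adds a different nonempty set of positive tag literals to each of her $W|R|$ clauses, so that they are nonempty and distinct. She then sends the memory state $\Pi$ to Bob.

Bob holds an index $a\in A$. Let $S_a$ be the set of left endpoints of $M_a$, and let $s=|S_a|$. Then $s\ge|R|/2$ and $|T_a|\le s/W^2$. Bob inserts the unit clause $\bar y$ for every $y\in S_a$ and obtains the output assignment. Let $B_a\subseteq S_a$ consist of the variables of $S_a$ that it sets to false. The set $B_a$ is determined by $a$, $\Pi$ and the algorithm's random string $\sigma$.

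*What the output reveals.* Let $Z_a\subseteq S_a$ consist of the variables whose edge in $M_a$ was kept. Set the variables of $S_a\setminus Z_a$ to true and all others to false. By property 3, the only clauses of Alice that this satisfies belong to points of $T_a$. It satisfies $|Z_a|$ clauses of Bob. Hence
$$\mathrm{OPT}\le W|T_a|+|Z_a|\le s/W+|Z_a|.$$
On the other hand, each variable of $Z_a\setminus B_a$ is true in the output and satisfies the $W$ clauses of its partner in $M_a$. These partners are distinct, so the output has cost at least
$$|B_a|+W|Z_a\setminus B_a|.$$

Since $s/W\ge600$, Chebyshev's inequality gives $0.9s/W\le|Z_a|\le1.1s/W$ with probability at least $5/6$. If this holds and the algorithm succeeds, then its cost is at most $2.1\alpha s/W\le0.021s$. Therefore the event
$$\mathcal E:\qquad|B_a|\le s/20\quad\text{and}\quad|B_a\cap Z_a|\ge s/(2W)$$
has probability at least $1/2$.

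*Information.* Suppose $Z_a$ were replaced by an independent copy. For any fixed $B_a$ of size at most $s/20$, the quantity $|B_a\cap Z_a|$ would be binomial with mean at most $s/(20W)$. A binomial variable is at least $t$ with probability at most $2^{-t}$ whenever $t$ is at least six times its mean. So $\mathcal E$ would have probability at most $2^{-s/(2W)}$.

The divergence between Bernoulli distributions with means $p$ and $p'$ is at least $p\log_2(1/p')-1$. Applying data processing to the indicator of $\mathcal E$, we obtain
$$I(Z_a;\Pi,\sigma)\ge\frac{s}{4W}-1\ge\frac{|R|}{16W}.$$
The matchings are edge-disjoint, so the sets $Z_a$ are mutually independent. They are also independent of $\sigma$. Hence
$$|\Pi|\ \ge\ I\big((Z_a)_{a\in A};\Pi,\sigma\big)\ \ge\ \sum_{a\in A}I(Z_a;\Pi,\sigma)\ \ge\ \frac{|A||R|}{16W}.$$

*The exponent.* By the maximality of $D$,
$$|R|\ge2^{-D}(4q+1)^D\ge\frac{2^{-D}n}{2(4q+1)}.$$
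Together with property 1, this gives
$$|\Pi|\ge\frac{n^2}{20^D\cdot\alpha\cdot\mathrm{polylog}\,n}.$$
Here $D=O(\log n/\log r)$ and $\alpha=n^{1/r}$. Also $\mathrm{polylog}\,n\le n^{O(1/\log r)}$, because $r\le\log_2n$. The theorem follows. ∎

The same argument applies to sketches. An *$\alpha$-sketch* of a set function $f$ is a random string that determines a function $\hat f$ such that, with probability at least $2/3$, $f(S)\le\hat f(S)\le\alpha f(S)$ holds for all $S$ simultaneously.

**Corollary 15.** *With $\alpha$ and $r$ as in Theorem 14, an $\alpha$-sketch requires $n^{2-c_0/\log r}$ bits in the worst case, both for coverage functions of $n$ sets and for cut functions of hypergraphs on $n+1$ vertices.*

*Proof.* Alice's clauses contain only positive literals. So the number $f(S)$ of them that are satisfied when exactly the variables in $S$ are true is a coverage function. Given an $\alpha$-sketch of $f$, Bob minimizes $\hat f(S)+|S_a\setminus S|$ over all $S$. This yields an $\alpha$ approximate assignment for the combined formula. The proof of Theorem 14 then applies with the sketch in place of $\Pi$.

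For cuts we use the reduction of McGregor and Vu [19]. Regard each of Alice's clauses as a hyperedge, and add one common new vertex to all of them. For every $S$ that avoids the new vertex, the cut value of $S$ equals $f(S)$. ∎
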